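\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\KLA}{\mathsf{KLA}}
\newcommand{\IPDL}{\mathrm{IPDL}}
\newcommand{\ad}{{\sim}}
\newcommand{\sem}[1]{[\![#1]\!]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Dynamic Logic with Intersection and Cyclic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Cyclic proofs offer a natural way to reason about iteration: instead of guessing an invariant, one unfolds a star or a fixed point until a goal repeats. Calculi of this kind exist for Kleene algebras and action lattices \cite{DaPo18}, for linear logic with fixed points \cite{BDS16}, for $\mathrm{CTL}^*$ \cite{ALM23} and for arithmetic \cite{Sim17,Das20}. Much of the theoretical work on them concerns the way back, that is, the recovery of explicit invariants from cycles \cite{SD03,NST18,LW25,GO26}.

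Beklemishev, Shamkanov and Smirnov \cite{BSS25} gave a particularly economical translation of this kind for arithmetic. They annotate sequents so that, within a strongly connected part of a proof, the formulas of high complexity act as a fixed side condition. What remains of the sequents is collected into one formula $\theta$, and a single induction justifies all cycles of the component. When side conditions are disallowed, they obtain the weaker theories given by induction rules.

Our aim is to settle a problem outside arithmetic: to find a finite axiomatization of $\IPDL$, propositional dynamic logic with intersection of programs.

\bigskip
The logic $\IPDL$ is decidable \cite{Dan85} and 2\textsc{ExpTime}-complete \cite{LL05,GLL09}, but it has been hard to axiomatize. Intersection is not modally definable, and the logic has neither the tree model property nor the finite model property. In particular, intersecting a program with the identity forces cycles in a model. The same difficulty arises for \emph{relational Kleene lattices}, the algebras of relations in the signature $0,1,+,\cdot,{}^*,\cap$ \cite{AMN11,BP15}.

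The closest earlier results fall into three groups.
\begin{enumerate}
\item Passy and Tinchev \cite{PT91} treat intersection by means of nominals and an infinitary rule. Balbiani and Vakarelov \cite{BV03} axiomatize $\IPDL$ in its own language, using unorthodox inference rules.
\item For the fragment without iteration, Balbiani \cite{Bal03} eliminated the unorthodox rules. Bruse, Kernberger and Lange \cite{BKL16} gave another system for this fragment.
\item Finite quasi-equational axiomatizations are known in the absence of intersection \cite{Koz94,Sed23}. Doumane and Pous \cite{DoPo18} obtained one with intersection, but without the identity and without tests. They also showed that, once the identity is present, even the theory of $\cdot,\cap,1$ has no finite equational basis \cite{DoPo20}.
\end{enumerate}
To our knowledge, no finite system of ordinary axioms and rules was known for the whole of $\IPDL$, or for relational Kleene lattices with identity. Pous \cite{Pou18} asked whether it suffices to add the axioms of Kleene algebra to a complete axiomatization of the star-free laws of relations, with or without converse.

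We prove two theorems. Firstly, all valid inclusions between $\IPDL$ programs, and hence all valid $\IPDL$ formulas, follow from finitely many equations and quasi-equations (Theorem~\ref{main1}). There are no infinitary rules and no freshness conditions. Besides the usual laws of Kleene algebras, distributive lattices and tests, we need only the axiom
\[ 1\cap xy\leq x(1\cap yx)y. \]
This also gives a finite axiomatization of relational Kleene lattices with one auxiliary operation.

Secondly, both versions of Pous' question have a negative answer (Theorem~\ref{main2}). A single converse-free law of relations is not derivable from the axioms of Kleene algebra and all star-free laws. Its derivation in our system carries a side condition through an induction.

The argument resembles that of \cite{BSS25} in its use of annotations and of one induction for many cycles. Tests, however complex, are frozen into labels. The unfoldings of a program receive annotations from a finite set, so that unfolding a star produces a cyclic proof. All its cycles are then discharged by one induction on the sum of the annotations. Other ingredients are classical. Sums over the atoms of a finite Boolean algebra serve as invariants in Kozen and Parikh's proof for PDL \cite{KP81}, matrices over a Kleene algebra are used as in \cite{Koz94}, and series-parallel witnesses for programs occur in \cite{Dan85,BV03,GLL09}. What is specific to this paper is the choice of annotations, which lets us check a cycle at all of its vertices at once, and the treatment of intersection by dominating walks.

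Section~\ref{prelim} presents the axioms and associates automata with terms. Section~\ref{annot} defines the annotations, and Section~\ref{uncycle} turns annotated unfoldings into ordinary proofs. Completeness is proved in Section~\ref{complete}. Section~\ref{without} deals with Pous' question.

\section{Preliminaries}\label{prelim}

\emph{Terms} are built from variables $a,b,\dots$ by the grammar
\[ e::= a\mid 0\mid 1\mid e+e\mid e\cdot e\mid e\cap e\mid e^*\mid \ad e. \]
A \emph{model} assigns to each variable a binary relation on a set $V$. The operations are read as the empty relation, the identity, union, composition, intersection, reflexive transitive closure and \emph{antidomain}:
\[ \sem{\ad e}=\{(u,u): \text{there is no $v$ with }(u,v)\in\sem e\}. \]
We write $e\leq f$ for $e+f=f$. This inclusion is \emph{valid} if $\sem e\subseteq\sem f$ in all models. Products bind more tightly than $\cap$ and $+$, and $\ad$ binds more tightly than products.

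Every term is an $\IPDL$ program, since $\ad e$ is the test $([e]\bot)?$. Conversely, $\IPDL$ programs and formulas are read as terms. A propositional letter $P$ becomes $1\cap a_P$ for a variable $a_P$ reserved for it. The expressions $\neg\varphi$, $\varphi\wedge\psi$, $\langle\alpha\rangle\varphi$ and $\varphi?$ become $\ad\varphi$, $\varphi\cdot\psi$, $\ad\ad(\alpha\cdot\varphi)$ and $\varphi$. A formula $\varphi$ is then valid iff the inclusion $1\leq\varphi$ is valid.

The system $\KLA$ of \emph{Kleene lattices with antidomain} is quasi-equational logic with the following axioms.
\begin{enumerate}
\item The axioms of Kleene algebra \cite{Koz94}: those of idempotent semirings for $0,1,+,\cdot$, together with
\begin{gather*}
1+xx^*\leq x^*,\qquad 1+x^*x\leq x^*,\\
xy\leq y\ \Rightarrow\ x^*y\leq y,\qquad yx\leq y\ \Rightarrow\ yx^*\leq y.
\end{gather*}
\item The axioms of distributive lattices for $+$ and $\cap$.
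\item The antidomain axioms (compare \cite{DS11}):
\begin{gather*}
\ad x\leq 1,\qquad \ad x\cdot x=0,\qquad (1\cap x)+\ad(1\cap x)=1,\\
xy=0\ \Rightarrow\ x\leq x\cdot\ad y.
\end{gather*}
\item The \emph{rotation axiom} $\ 1\cap xy\leq x(1\cap yx)y$.
\end{enumerate}
All of them hold for relations. The last one says that a cycle may be started at any of its points; it is a familiar consequence of the laws of allegories \cite{FS90}.

Let $K$ be the algebra of terms modulo provable equality. We identify a term with its class, so that $e\leq f$ holds in $K$ iff it is provable. Elements $p\leq 1$ are called \emph{tests}.

\begin{lemma}\label{tests}
\ 
\begin{enumerate}
\item The tests form a Boolean algebra with meet $pq=p\cap q$ and complement $\ad p$.
\item If $p$ is a test and $x\leq py$, then $x=px$. If $x\leq yp$, then $x=xp$.
\item If $p$ is a test, then $px=0$ iff $p\leq\ad x$.
\end{enumerate}
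\end{lemma}
\begin{proof}
For a test $p$ we have $p+\ad p=1$ and $\ad p\cdot p=0$, so $p=(p+\ad p)p=pp$. Hence $p\cap q=(p\cap q)(p\cap q)\leq pq\leq p\cap q$, and (1) follows. If $x\leq py$, then $\ad p\cdot x=0$ and $x=(p+\ad p)x=px$. The other half of (2) is symmetric. Claim (3) is immediate from the second and fourth antidomain axioms.
\end{proof}

\begin{example}\label{ex}
Every vertex of a cycle lies on a cycle. One form of this fact is
\begin{equation}\label{law}
1\cap a^*b\leq (pap)^*b,\qquad\text{where } p=1\cap a^*ba^*.
\end{equation}
To derive it, put $q=\ad p$ and $\theta=(pap)^*+a^*qa^*$. As $a\leq pap+qa+aq$, we have $1+a\theta\leq\theta$, whence $a^*\leq\theta$. By rotation,
\[ 1\cap a^*qa^*b\leq a^*q\,(1\cap qa^*ba^*q)\,qa^*b. \]
The factor in parentheses is below both $p$ and $q$, so it is $0$. Distributivity now gives (\ref{law}).
\end{example}

An \emph{automaton} is a finite set of states, with an initial state $i$ and a final state $o$, together with a square matrix $M$ over $K$ indexed by the states, such that
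\[ 1\leq M_{ss},\qquad M_{sm}M_{mr}\leq M_{sr} \]
for all $s,m,r$. We use Kozen's theorem that square matrices over a Kleene algebra form a Kleene algebra \cite{Koz94}. In particular, for a matrix $N$ and a column $v$, the inequality $Nv\leq v$ implies $N^*v\leq v$.

For each term $g$ we define an automaton $M^g$ with initial state $i_g$ and final state $o_g$.
\begin{itemize}
\item If $g$ is a variable, $0$, $1$ or $\ad h$, there are two states and $M^g=\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$.
\item If $g=h\cap k$, the states are pairs of states, $i_g=(i_h,i_k)$, $o_g=(o_h,o_k)$ and
$M^g_{(s,s')(r,r')}=M^h_{sr}\cap M^k_{s'r'}$.
\item If $g$ is $h+k$, $hk$ or $h^*$, take disjoint copies of the automata of the immediate subterms and two new states $i_g,o_g$. Introduce the following \emph{jumps}:
\[
\begin{array}{lllll}
h+k: & i_g\to i_h, & i_g\to i_k, & o_h\to o_g, & o_k\to o_g;\\
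hk: & i_g\to i_h, & o_h\to i_k, & o_k\to o_g;\\
h^*: & i_g\to i_h, & o_h\to i_h, & o_h\to o_g, & i_g\to o_g.
\end{array}
\]
Let $N$ be the sum of the block-diagonal matrix formed by these automata and the $0$--$1$ matrix of the jumps. Put $M^g=N^*$.
\end{itemize}

\begin{lemma}\label{aut}
$M^g$ is an automaton, and $M^g_{i_go_g}\leq g$.
\end{lemma}
\begin{proof}
We use induction on $g$. The first case is clear, and the second follows by monotonicity. In the third case $N^*$ is reflexive and transitive. Define a column $v$ by $v_{i_g}=g$, $v_{o_g}=1$ and $v_s=M^k_{so_k}$ for the states of $M^k$. For the states of $M^h$, let $v_s$ be $M^h_{so_h}$, $M^h_{so_h}k$ or $M^h_{so_h}h^*$, according as $g$ is $h+k$, $hk$ or $h^*$. Then $N_{sr}v_r\leq v_s$ holds inside the blocks by transitivity, and at the jumps by reflexivity and the induction hypothesis. Hence $N^*v\leq v$, and $M^g_{i_go_g}=M^g_{i_go_g}v_{o_g}\leq v_{i_g}=g$.
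\end{proof}

\section{Words and annotations}\label{annot}

Fix a finite set $\Sigma$ of terms closed under subterms. Let $\mathcal M=\{M^g:g\in\Sigma\}$, and let $U$ be the star of the sum of the variables in $\Sigma$. Consider the finite Boolean algebra generated by the tests
\[ \ad g,\qquad 1\cap g,\qquad \ad M_{sr},\qquad 1\cap M_{sr}, \]
where $g\in\Sigma$, $M\in\mathcal M$ and $s,r$ are states of $M$. The letter $t$ ranges over its atoms. Atoms are nonzero and pairwise disjoint, and their sum is $1$. An atom is below each of the listed tests that it meets.

An unfolding of a program is a series-parallel graph whose vertices are labelled by atoms. We represent such graphs by nested words.

\begin{definition}
The following notions are defined simultaneously, by recursion on the depth of nesting.
\begin{itemize}
\item A \emph{link} $\ell$ from $t$ to $t'$ is either a triple $(t,a,t')$ with $a$ a variable in $\Sigma$, or a pair $(w_1,w_2)$ of nonempty words from $t$ to $t'$, its \emph{branches}. Its \emph{value} $\|\ell\|$ is $tat'$ in the first case and $|w_1|\cap|w_2|$ in the second. Only links with $\|\ell\|\neq0$ are admitted.
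\item A \emph{word} from $t_0$ to $t_n$ is a sequence $w=t_0\ell_1t_1\dots\ell_nt_n$, where $\ell_j$ is a link from $t_{j-1}$ to $t_j$. If $n=0$, the word is \emph{empty} and is identified with $t_0$. Words with matching ends can be concatenated, the common atom being written once.
\item A nonempty word \emph{carries} $(s,r)$ in $M\in\mathcal M$ if there are states $s=s_0,\dots,s_n=r$ with $\|\ell_j\|\leq M_{s_{j-1}s_j}$ for all $j$. An empty word $t$ carries $(s,r)$ if $t\leq M_{sr}$.
\item A \emph{trace} of $w$ is a word obtained from $w$ by replacing a link with one of its branches, zero or more times.
\item The \emph{annotation} $|w|$ of an empty word $t$ is $t$. For nonempty $w$, it is the meet of $t_0Ut_n$ and of all elements
\[ M_{sr}\cdot t\cdot M_{s'r'}\qquad(M\in\mathcal M) \]
such that some trace of $w$ has the form $\sigma\tau$, where $\sigma$ ends in $t$ and carries $(s,r)$ in $M$, and $\tau$ carries $(s',r')$ in $M$. Either of $\sigma,\tau$ may be empty.
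\end{itemize}
\end{definition}

Thus $|w|$ records what the automata can do before and after each vertex of $w$. Each annotation is a meet of elements of a fixed finite set, so \emph{there are only finitely many annotations}.

\begin{lemma}\label{words}
Let $w$ be a word and $\ell$ a link, both from $t$ to $t'$. Let $M\in\mathcal M$, and let $w_1,w_2$ be words that can be concatenated.
\begin{enumerate}
\item $|w|=t|w|t'$ and $\|\ell\|=t\|\ell\|t'$.
\item $w_1w_2$ carries $(s,r)$ iff, for some $m$, $w_1$ carries $(s,m)$ and $w_2$ carries $(m,r)$.
\item If a trace of $w$ carries $(s,r)$, then $|w|\leq M_{sr}$.
\item $|w_1|\cdot|w_2|\leq|w_1w_2|$.
\item $\|\ell\|\leq|\ell|$, where on the right $\ell$ is read as a word with one link.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both $|w|$ and $\|\ell\|$ are below $tUt'$, so Lemma~\ref{tests}(2) applies.

(2) This is clear if both words are nonempty. Suppose $w_1$ is an empty word $t$. From left to right, take $m=s$. From right to left, let $x$ be the value of the first link of $w_2$, or $x=t$ if $w_2$ is empty. If $t\leq M_{sm}$ and $x\leq M_{mm'}$, then $x=tx\leq M_{sm'}$. The case of empty $w_2$ is symmetric.

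(3) For empty $w$ this is the definition. Otherwise split the trace at its beginning. The empty word $t$ carries $(s,s)$, so $|w|\leq M_{ss}tM_{sr}\leq M_{sr}$.

(4) If one of the words is empty, use (1). Otherwise, the bound involving $U$ follows from $UU\leq U$. A trace of $w_1w_2$ is a trace of $w_1$ followed by a trace of $w_2$. By symmetry, consider a splitting of it inside the first part. Thus $\sigma\tau_1$ is a trace of $w_1$, $\tau_2$ is a trace of $w_2$, the word $\sigma$ ends in some $t''$ and carries $(s,r)$, and $\tau_1\tau_2$ carries $(s',r')$. By (2), for some $m$, $\tau_1$ carries $(s',m)$ and $\tau_2$ carries $(m,r')$. By the definition of $|w_1|$ and by (3),
\[ |w_1|\cdot|w_2|\leq M_{sr}\,t''\,M_{s'm}M_{mr'}\leq M_{sr}\,t''\,M_{s'r'}. \]

(5) We know that $\|\ell\|\leq tUt'$. The trace $\ell$ itself has two splittings. If $t\leq M_{sr}$ and $\|\ell\|\leq M_{s'r'}$, then $\|\ell\|=tt\|\ell\|\leq M_{sr}tM_{s'r'}$, and the other splitting is symmetric. Every other trace of $\ell$ is a trace of one of its branches, and $\|\ell\|$ is below the annotation of each branch.
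\end{proof}

By (1) and Lemma~\ref{tests}(2), $|w|\cap|w'|=0$ unless $w$ and $w'$ have the same first atom and the same last atom. Likewise, $|w|\cdot|w'|=0$ unless $w$ ends where $w'$ begins.

The next lemma shows that the labels are consistent with what the automata do along paths and around cycles. Its second part is the only step of the completeness proof that uses the rotation axiom.

\begin{lemma}\label{consistent}
Let $M\in\mathcal M$.
\begin{enumerate}
\item If a word beginning with $t$ carries $(s,r)$, then $tM_{sr}\neq0$.
\item Suppose $w$ is nonempty, $1\cap|w|\neq0$, and $\sigma\tau$ is a trace of $w$ in which $\sigma$ ends in $t$. If $\tau\sigma$ carries $(s,r)$, then $t\leq M_{sr}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on the length of the word. For an empty word, $t=tt\leq tM_{sr}$. Otherwise let $\ell$ be the first link, from $t$ to $t'$. For some $m$ we have $\|\ell\|\leq M_{sm}$ and, by the induction hypothesis, $t'M_{mr}\neq0$. Thus $t'$ is not below $\ad M_{mr}$, so $t'\cdot\ad M_{mr}=0$. If $\|\ell\|M_{mr}$ were $0$, the last antidomain axiom would give
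\[ \|\ell\|\leq\|\ell\|\cdot\ad M_{mr}=\|\ell\|\,t'\cdot\ad M_{mr}=0, \]
which is excluded. Hence $0\neq\|\ell\|M_{mr}\leq tM_{sr}$.

(2) As $1\cap|w|\neq 0$, the two ends of $w$ coincide, so $\tau\sigma$ is defined. For some $m$, $\tau$ carries $(s,m)$ and $\sigma$ carries $(m,r)$. Put $x=M_{mr}t$ and $y=tM_{sm}$. Then $|w|\leq xy$, so $1\cap xy\neq0$. By rotation, the test $d=1\cap yx$ is nonzero. Since $yx\leq tM_{sr}t$, we have $d=td\leq t$ and $d\leq1\cap M_{sr}$. So the atom $t$ meets $1\cap M_{sr}$, and therefore lies below it.
\end{proof}

\section{From cyclic proofs to ordinary ones}\label{uncycle}

We define the set $W(g)$ of \emph{unfoldings} of a term $g\in\Sigma$.
\begin{itemize}
\item $W(0)=\emptyset$, and $W(1)$ consists of all empty words.
\item $W(\ad h)$ consists of the empty words $t$ with $t\leq\ad h$.
\item $W(a)$ consists of the links $(t,a,t')$.
\item $W(h+k)=W(h)\cup W(k)$.
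\item $W(hk)$ consists of the words $w_1w_2$ with $w_1\in W(h)$ and $w_2\in W(k)$.
\item $W(h^*)$ consists of all empty words and all finite concatenations of words from $W(h)$.
\item $W(h\cap k)$ consists of the links $(w_1,w_2)$ with $w_1\in W(h)$ and $w_2\in W(k)$, and of the empty words $t$ with $t\leq h\cap k$.
\end{itemize}
Tests and loops are not unfolded here. They are read off the labels, and so play the role of side conditions.

A star generally has infinitely many unfoldings, and to treat them all we use a simple kind of cyclic proof. Fix $h,y\in K$. Since $h^*x=x+h^*hx$, a goal $h^*x\leq y$ can be reduced by a case distinction:
\[ \frac{x\leq y\qquad hx\leq x_1+\dots+x_n\qquad h^*x_1\leq y\quad\dots\quad h^*x_n\leq y}{h^*x\leq y}. \]
A \emph{cyclic proof} is a finite set $N\subseteq K$ such that, for each $x\in N$, the first two premisses hold in $K$ for some $x_1,\dots,x_n\in N$, where $n\geq 0$. The remaining premisses are back-links to the goals at $x_1,\dots,x_n$.

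\begin{lemma}\label{cyc}
If $N$ is a cyclic proof, then $h^*x\leq y$ for all $x\in N$.
\end{lemma}
\begin{proof}
Let $\theta$ be the sum of $N$. Then $h\theta\leq\theta\leq y$. One application of the induction rule gives $h^*\theta\leq\theta$, so $h^*x\leq y$.
\end{proof}

\begin{proposition}\label{cover}
For each $g\in\Sigma$,
\[ g\leq\sum_{w\in W(g)}|w|. \]
\end{proposition}
\begin{proof}
The sum has only finitely many distinct summands. We argue by induction on $g$. The cases of $0$ and $+$ are trivial. Each of $1$ and $\ad h$ is the sum of the atoms below it. A variable $a$ is the sum of the nonzero elements $tat'$, so Lemma~\ref{words}(5) applies. For products, use Lemma~\ref{words}(4).

Let $g=h\cap k$. By the induction hypothesis and distributivity, $g$ is the sum of the elements $g\cap|w_1|\cap|w_2|$ with $w_1\in W(h)$ and $w_2\in W(k)$. Consider a nonzero summand. If $w_1$ or $w_2$ is empty, the summand is below $1\cap g$, which is a sum of atoms belonging to $W(g)$. Otherwise $w_1$ and $w_2$ have the same ends and $\ell=(w_1,w_2)$ is an admitted link. Then $\ell\in W(g)$, and the summand is below $\|\ell\|\leq|\ell|$.

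Let $g=h^*$. Put $N=\{|w|:w\in W(h^*)\}$ and let $y$ be the sum of $N$. For $w\in W(h^*)$, the induction hypothesis and Lemma~\ref{words}(4) give
\[ h\cdot|w|\leq\sum_{w'\in W(h)}|w'|\cdot|w|\leq\sum|w'w|, \]
where the last sum ranges over those $w'\in W(h)$ for which $w'w$ is defined. All its summands belong to $N$. Thus $N$ is a cyclic proof. It contains every atom, so Lemma~\ref{cyc} yields $h^*=\sum_t h^*t\leq y$.
\end{proof}

\begin{corollary}\label{witness}
Let $g\in\Sigma$ and let $t$ be an atom.
\begin{enumerate}
\item If $t\not\leq\ad g$, then some $w\in W(g)$ begins with $t$.
\item If $t\leq g$, then some $w\in W(g)$ from $t$ to $t$ satisfies $1\cap|w|\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $tg\neq0$ by Lemma~\ref{tests}(3), so $t|w|\neq0$ for some $w\in W(g)$. In the second case, by distributivity, $t\cap|w|\neq0$ for some $w\in W(g)$. The ends of $w$ are determined by Lemma~\ref{words}(1).
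\end{proof}

\section{Completeness}\label{complete}

\begin{theorem}\label{main1}
An inclusion $e\leq f$ is valid iff it is provable in $\KLA$.
\end{theorem}
\begin{proof}
Soundness has already been noted. Suppose $e\not\leq f$ in $K$, and let $\Sigma$ be the set of subterms of $e$ and $f$. By Proposition~\ref{cover} there is $w_0\in W(e)$ with $|w_0|\not\leq f$. We build a countermodel around this word.

We work with directed multigraphs in which each vertex $u$ is labelled by an atom $t_u$, and each arc from $u$ to $v$ by a link from $t_u$ to $t_v$. Every finite walk, including an empty one, spells a word. We say that the walk carries whatever this word carries.

The \emph{diagram} of a nonempty word $w$ is defined recursively. Take a path spelling $w$, called the \emph{main path}. For each of its arcs labelled by a pair $(w_1,w_2)$, keep the arc and insert fresh copies of the diagrams of $w_1$ and $w_2$ between its ends. A diagram is finite and acyclic, and every walk from its source to its target spells a trace of $w$.

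To attach an \emph{open cell} for $w$ at a vertex $u$ is to add a fresh copy of the diagram and identify its source with $u$. For a \emph{closed cell}, we identify both its source and its target with $u$.

The graph $G$ is constructed as follows. Start with a vertex $u_0$ labelled by the first atom of $w_0$. If $w_0$ is empty, put $v_0=u_0$. Otherwise attach an open cell for $w_0$ and let $v_0$ be its target. Then process all vertices, including those added later, in the order of their appearance. For a vertex $u$ and each $g\in\Sigma$:
\begin{itemize}
\item if $t_u\not\leq\ad g$, choose $w$ by Corollary~\ref{witness}(1), and attach an open cell for it at $u$ unless it is empty;
\item if $t_u\leq g$, choose $w$ by Corollary~\ref{witness}(2), and attach a closed cell for it at $u$ unless it is empty.
\end{itemize}
Regard $G$ as a model, where $\sem a$ consists of the pairs joined by an arc with a label of the form $(t,a,t')$.

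For walks $\pi,\rho$ with the same ends, we say that $\rho$ \emph{dominates} $\pi$ if $\rho$ carries every pair of states that $\pi$ carries, in every automaton of $\mathcal M$. This relation is reflexive and transitive. By Lemma~\ref{words}(2), it is compatible with concatenation.

\begin{lemma}\label{closed}
Every closed walk at a vertex $z$ is dominated by the empty walk at $z$.
\end{lemma}
\begin{proof}[Proof of Lemma]
We use induction on the length of the walk, which we may assume to be nonempty. If it has a proper nonempty closed subwalk, apply the induction hypothesis first to that subwalk and then to the walk obtained by deleting it.

Otherwise the walk is a simple cycle. Each cell meets the part of $G$ constructed before it in just one vertex, so the cycle lies in a single cell. Diagrams are acyclic. Hence this is a closed cell, for some word $w$ with $1\cap|w|\neq0$, and the cycle passes through the vertex where the cell is attached. Read from that vertex, the cycle spells a trace $\sigma\tau$ of $w$, where the splitting is at $z$. Read from $z$, it spells $\tau\sigma$. It remains to apply Lemma~\ref{consistent}(2).
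\end{proof}

A cell can be added one path at a time: first its main path, then the main paths of the branches of the arcs already present, and so on. Thus $G$ is the union of a chain $G_0\subset G_1\subset\cdots$, where $G_0$ consists of $u_0$ and $G_{n+1}$ is obtained from $G_n$ by adding one path $B$. The arcs and inner vertices of $B$ are new, and $B$ is of one of three kinds:
\begin{enumerate}
\item[(a)] it leads from an old vertex to a new one;
\item[(b)] it leads from an old vertex to the same vertex;
\item[(c)] it joins the ends of an old arc and spells a branch of the label of that arc.
\end{enumerate}

\begin{lemma}\label{dom}
\ 
\begin{enumerate}
\item Every walk in $G$ between vertices of $G_n$ is dominated by a walk in $G_n$.
\item If $v$ is reachable from $u$ in $G$, then one of the walks from $u$ to $v$ dominates all of them.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma]
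(1) Walks are finite, so it suffices to consider a walk in $G_{n+1}$ between old vertices. Such a walk cannot enter a path of kind (a). Whenever it enters a path $B$ of another kind, it traverses the whole of $B$. In case (b), $B$ is dominated by the empty walk, by Lemma~\ref{closed}. In case (c), let $\ell$ be the label of the old arc and $w$ the branch spelled by $B$. If $w$ carries $(s,r)$, then $\|\ell\|\leq|w|\leq M_{sr}$ by Lemma~\ref{words}(3), so the old arc dominates $B$. Replacing all traversals of $B$ accordingly proves the claim.

(2) In view of (1), it suffices to prove the statement for each $G_n$ in place of $G$. This is trivial for $G_0$. Let $u,v$ be vertices of $G_{n+1}$ with $v$ reachable from $u$.

Suppose first that both are new and that $u$ equals or precedes $v$ on $B$. Every walk from $u$ to $v$ consists of the segment of $B$ from $u$ to $v$ followed by a closed walk. By Lemma~\ref{closed}, this segment dominates all such walks.

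In all other cases, every walk from $u$ to $v$ has the form $\beta\rho\gamma$. Here $\beta$ is the final segment of $B$ starting at $u$ if $u$ is new, and is empty otherwise. Similarly, $\gamma$ is the initial segment of $B$ ending at $v$ if $v$ is new, and is empty otherwise. The middle part $\rho$ joins two old vertices that depend only on $u$ and $v$. By (1) and the induction hypothesis, some walk $\rho_0$ dominates all walks between these two vertices. Then $\beta\rho_0\gamma$ is as required.
\end{proof}

\begin{lemma}\label{truth}
For all $g\in\Sigma$ and all vertices $u,v$ of $G$:
\begin{enumerate}
\item if a walk from $u$ to $v$ spells a word of $W(g)$, then $(u,v)\in\sem g$;
\item if $(u,v)\in\sem g$, then some walk from $u$ to $v$ carries $(i_g,o_g)$ in $M^g$;
\item $t_u\leq\ad g$ iff $(u,u)\in\sem{\ad g}$;
\item if $t_u\leq g$, then $(u,u)\in\sem g$.
\end{enumerate}
\end{lemma}
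\begin{proof}[Proof of Lemma]
We first observe that, for a fixed $g$, claims (1) and (2) imply (3) and (4). If $t_u\leq g$, the construction provides a closed walk at $u$, possibly empty, which spells a word of $W(g)$. So (4) follows from (1). In the same way, if $t_u\not\leq\ad g$, then $u$ has a $\sem g$-successor. Conversely, suppose $u$ has a $\sem g$-successor. By (2) and Lemma~\ref{consistent}(1), $t_uM^g_{i_go_g}\neq0$. By Lemma~\ref{aut}, $t_ug\neq0$, that is, $t_u\not\leq\ad g$. This proves (3).

Now we prove (1) and (2) by induction on $g$, using all four claims for the proper subterms.

Case A. Let $g$ be $0$, $1$ or a variable. Claim (1) holds by definition. For (2), recall that $M^g_{i_go_g}=g$. We have $t_u\leq1$, and an arc labelled by $(t,a,t')$ has value $tat'\leq a$.

Case B. Let $g=\ad h$. Both claims follow from (3) for $h$, using the empty walk at $u$.

Case C. Let $g$ be $h+k$, $hk$ or $h^*$. Claim (1) follows from the induction hypothesis, after cutting the walk into pieces in the last two cases. For (2), note that the entries of $M^h$ and $M^k$ are below the corresponding entries of $M^g$. Moreover, every empty walk carries all the jumps of $M^g$. By Lemma~\ref{words}(2), the walks given by the induction hypothesis, together with the appropriate jumps, concatenate to a walk carrying $(i_g,o_g)$.

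Case D. Let $g=h\cap k$. For (1), suppose first that the walk is empty. Then $t_u\leq h\cap k$, and we apply (4) to $h$ and $k$. Otherwise the walk is an arc labelled by $(w_1,w_2)$ with $w_1\in W(h)$ and $w_2\in W(k)$. There are walks from $u$ to $v$ spelling $w_1$ and $w_2$, and we apply (1) to $h$ and $k$.

For (2), the induction hypothesis gives two walks from $u$ to $v$, one carrying $(i_h,o_h)$ in $M^h$ and one carrying $(i_k,o_k)$ in $M^k$. By Lemma~\ref{dom}(2), a single walk carries both pairs. If it is empty, then $t_u\leq M^h_{i_ho_h}\cap M^k_{i_ko_k}=M^g_{i_go_g}$. Otherwise, pair the two sequences of states along it. The value of each link is below the meet of the two corresponding entries, which is an entry of $M^g$. Hence the walk carries $(i_g,o_g)$.
\end{proof}

We can now finish the proof of the theorem. A walk from $u_0$ to $v_0$ spells $w_0\in W(e)$, so $(u_0,v_0)\in\sem e$. Suppose that $(u_0,v_0)\in\sem f$. Then some walk from $u_0$ to $v_0$ carries $(i_f,o_f)$ in $M^f$. Apply Lemma~\ref{dom}(1) with $n=0$ if $w_0$ is empty, and with $n=1$ otherwise. In either case, the only walk from $u_0$ to $v_0$ in $G_n$ spells $w_0$. So $w_0$ carries $(i_f,o_f)$. Lemmas~\ref{words}(3) and~\ref{aut} give $|w_0|\leq f$, contrary to the choice of $w_0$. Hence $e\leq f$ is not valid.
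\end{proof}

\begin{corollary}
An $\IPDL$ formula $\varphi$ is valid iff $\KLA$ proves $1\leq\varphi$. An equation in the signature $0,1,+,\cdot,{}^*,\cap$ holds in all relational Kleene lattices iff it is provable in $\KLA$.
\end{corollary}

\section{Proof systems without antidomain}\label{without}

The law (\ref{law}) does not mention antidomain, but its derivation in Example~\ref{ex} used the complement of $p$ to carry the side condition $p$ through the induction. We now show that, without complements, the induction rules of Kleene algebra cannot do this, whatever star-free laws are available. Below, $\top$ denotes the full relation and ${}^\circ$ denotes converse.

\begin{theorem}\label{main2}
The valid inclusion \textup{(\ref{law})} does not follow from the axioms of Kleene algebra together with all equations and quasi-equations in the signature $0,1,\top,+,\cdot,\cap,{}^\circ$ that are valid for binary relations.
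\end{theorem}
\begin{proof}
We construct an algebra $L$ of relations in which these star-free operations have their usual meaning. We then give it a nonstandard star that satisfies the axioms of Kleene algebra and refutes (\ref{law}).

Let $T$ be a tree with oriented edges, in which every vertex has infinitely many incoming and infinitely many outgoing edges. Colour the vertices black and white so that adjacent vertices have different colours. A \emph{morphism} is a map $\phi$ from a subtree of $T$ to $T$ that sends black vertices to black ones and such that, for each edge $u\to v$ of the subtree, either $\phi(u)\to\phi(v)$ is an edge or $\phi(u)=\phi(v)$.

Every morphism extends to the whole of $T$, one vertex at a time. Indeed, let $v$ be a neighbour of a vertex $u$ where $\phi$ is already defined. If $\phi(u)$ is black, put $\phi(v)=\phi(u)$. If $\phi(u)$ is white, send $v$ to a neighbour of $\phi(u)$ along an edge of the required orientation. In both cases $\phi(v)$ is black.

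The \emph{length} of a pair of vertices is the length of the undirected path between them. We write $\eta\succeq\xi$ if some morphism maps the pair $\eta$ to the pair $\xi$. By the extension property, this relation is transitive. A relation $s$ on $T$ is \emph{invariant} if $\eta\in s$ and $\eta\succeq\xi$ imply $\xi\in s$. It is \emph{bounded} if the lengths of its pairs are bounded. The empty, identity and full relations are invariant. Invariant relations are closed under arbitrary unions, intersection, composition and converse.

For invariant $s$, let $D(s)$ be the set of pairs $\xi$ such that $\eta\succeq\xi$ for pairs $\eta\in s$ of arbitrarily large length. This is an invariant subset of $s$, and $D$ is monotone.

\begin{lemma}\label{limit}
Let $s$ and $y$ be invariant.
\begin{enumerate}
\item $s\setminus D(s)$ is bounded.
\item $D(s)\,y\subseteq D(sy)$ and $y\,D(s)\subseteq D(ys)$.
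\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma]
(1) Suppose $\xi_1,\xi_2,\dots\in s\setminus D(s)$ have strictly increasing lengths, all at least $2$. The path of each $\xi_n$ consists of an initial edge if it starts at a white vertex, a sequence of two-edge segments from black to black, and a final edge if it ends at a white vertex. By orientation there are four kinds of segments. Passing to a subsequence, we may assume that all the paths agree in the presence and orientation of their initial and final edges.

Higman's lemma \cite{Hig52} says that every infinite sequence of finite words over a finite alphabet has an infinite subsequence in which each word is a scattered subword of the later ones. So we may also assume that the sequence of kinds of segments of $\xi_1$ is a subword of that of each $\xi_n$. Collapsing each superfluous segment to a black vertex shows that $\xi_n\succeq\xi_1$. Thus $\xi_1\in D(s)$, a contradiction.

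(2) Let $(u,v)\in D(s)$ and $(v,w)\in y$. Take an arbitrarily long pair $(u',v')\in s$ and a morphism $\phi$ mapping it to $(u,v)$.

We may assume that $v'$ and $v$ have the same colour. Otherwise $v'$ is white and $v$ is black. The vertex $v''$ preceding $v'$ on the path from $u'$ is then black, and so is $\phi(v'')$. Since $\phi(v'')$ is equal or adjacent to $v$, it equals $v$. Collapsing the last edge shows that $(u',v'')\in s$, so we can replace $v'$ by $v''$.

Prolong the path from $u'$ to $v'$, without backtracking, by a path from $v'$ to some $w'$ with the same colours and orientations as the path from $v$ to $w$. Then $(v',w')\in y$ by invariance, so $(u',w')\in sy$. This pair is at least as long as $(u',v')$. The map given by $\phi$ on the first part of its path, and by the evident isomorphism on the second part, is a morphism sending it to $(u,w)$. Hence $(u,w)\in D(sy)$. The second inclusion follows by taking converses.
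\end{proof}

We identify a pair $x=(x_0,x_1)$ of invariant relations with the relation on $T\times\mathbb Z_2$ that connects $(u,j)$ to $(v,j')$ iff $(u,v)\in x_{j+j'}$. Union, intersection and converse act componentwise, and
\[ xy=(x_0y_0\cup x_1y_1,\ x_0y_1\cup x_1y_0). \]
Hence such pairs are also closed under the usual reflexive transitive closure $x^*$. Write $\hat x=x_0\cup x_1$, and let $\delta(x)$ be the symmetric difference of $x_0$ and $x_1$.

Let $L$ consist of the pairs $x$ for which $\delta(x)$ is bounded. It contains the empty, identity and full relations, and it is closed under union, intersection and converse. It is closed under composition because $\delta(xy)\subseteq\delta(x)\delta(y)$. Thus $L$ satisfies all the star-free laws in question.

For an arbitrary pair $x$ of invariant relations, put
\[ \overline x=(x_0\cup D(\hat x),\ x_1\cup D(\hat x)). \]
This operation is monotone, and $\overline x\in L$ by Lemma~\ref{limit}(1). If $x\in L$, then all sufficiently long pairs of $\hat x$ lie in the invariant relation $x_0\cap x_1$, so $\overline x=x$. Since $\widehat{xy}=\hat x\hat y$, Lemma~\ref{limit}(2) gives
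\[ \overline x\,y\subseteq\overline{xy},\qquad y\,\overline x\subseteq\overline{yx}. \]

Define the star of $L$ by $x^\star=\overline{x^*}$. Then $1\subseteq x^\star$ and $xx^\star\subseteq\overline{xx^*}\subseteq x^\star$. If $y\in L$ and $xy\subseteq y$, then $x^*y\subseteq y$, and so
\[ x^\star y\subseteq\overline{x^*y}\subseteq\overline y=y. \]
The two remaining star axioms are symmetric. So $L$ is a Kleene algebra.

Finally, let $E$ be the reflexive closure of the edge relation of $T$, and let $I$ be the identity on the black vertices. Both are invariant and bounded. Put $a=(E,\emptyset)$ and $b=(\emptyset,I)$.

The relation $E^*$ is a partial order containing arbitrarily long pairs. Every constant map to a black vertex is a morphism, so $I\subseteq D(E^*)$. As $a^\star=(E^*,D(E^*))$, the relation $a^\star b$ connects $(v,0)$ to itself for every black $v$. Hence the left-hand side of (\ref{law}) is a nonempty subset of the identity.

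On the other hand, $E^*$ is antisymmetric, so $p=1\cap a^\star ba^\star\subseteq(I,\emptyset)$. No two black vertices are adjacent, so $pap\subseteq1$ and $(pap)^\star=1$. The right-hand side of (\ref{law}) is therefore $b$, which is disjoint from the identity. Thus (\ref{law}) fails in $L$.
\end{proof}

Since (\ref{law}) contains neither converse nor $\top$, Theorem~\ref{main2} answers Pous' question in the negative both for the positive calculus of relations and for its converse-free fragment.

\section{Conclusion}

We have given a finite quasi-equational axiomatization of the programs of $\IPDL$, and have shown that the induction rules of Kleene algebra, even together with all star-free laws, do not suffice without complemented tests. Two questions remain.

Firstly, our system does not cover converse. Lemma~\ref{dom} depends on the fact that a branch can be entered at only one end and left at only the other, so a different argument would be needed.

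Secondly, our derivations use inclusions between programs even when the conclusion is a formula, and they use antidomain even when the conclusion belongs to the language of Kleene lattices. We do not know whether finite complete systems exist that stay within either of these smaller languages and use only ordinary rules.

\end{document}
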